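\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\lcx}{lcx}

\begin{document}

\title[Lengths of Tor by counting monomials]{Lengths of Tor over complete intersections\\ by counting monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M,N$ be modules over a local complete intersection $R$ whose high
$\Tor$ modules have finite length. Dao showed that these lengths are
eventually given by two polynomials. He deduced that an asymptotic
Euler characteristic $\eta^R(M,N)$ exists, is biadditive, and obeys a
change of rings formula. We give a short, self-contained proof of these
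results in their original generality. No finiteness theorem over the
ring of cohomology operators is needed: we express the lengths through
monotone functions of a monomial and apply Dickson's lemma.
\end{abstract}

\maketitle

\section{Introduction}

This note gives an elementary proof of the main theorem of \cite{Da}.
That theorem has two classical predecessors. Over a regular local ring,
Serre \cite{Se} measured the intersection of two modules with
$\ell(M\otimes_RN)<\infty$ by
$$\chi^R(M,N)=\sum_{i\ge0}(-1)^i\ell(\Tor_i^R(M,N)).$$
Over a hypersurface the sum need not terminate, and Hochster \cite{Ho}
replaced it by
$$\theta^R(M,N)=\ell(\Tor_{2i}^R(M,N))-\ell(\Tor_{2i+1}^R(M,N)),\qquad i\gg0.$$

Dao's extension applies to any quotient $R$ of a local ring $Q$ by a
regular sequence $f_1,\dots,f_r$, and to any finitely generated
$R$-modules $M,N$ such that
\begin{equation}\label{hyp}
\Tor_i^Q(M,N)=0\quad\text{and}\quad \ell(\Tor_i^R(M,N))<\infty
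\qquad\text{for } i\gg0. \tag{$*$}
\end{equation}
He proved that the lengths $\beta_i$ of the modules $\Tor^R_i(M,N)$ are
eventually polynomial on even and on odd $i$ \cite[Theorem 4.1]{Da}. He
then showed that
$$\eta_e^R(M,N)=\lim_{n\to\infty}\frac1{n^e}\sum_{i\le n}(-1)^i\beta_i$$
exists as soon as $\beta_i=O(i^{e-1})$, is biadditive, and satisfies a
change of rings formula \cite[Theorem 4.3]{Da}. These two statements
make up the theorem that we reprove. We do not revisit the applications
in the later sections of \cite{Da}.

We know of two earlier proofs of the polynomial behavior. Both first
show that a tail of $\Tor^R_*(M,N)$ is Artinian over the ring of
cohomology operators. Dao's proof \cite[Lemma 3.2]{Da} uses the
operators of \cite{Ei}, their identification with the connecting maps of
the change of rings sequences (see \cite{AS}), and an Artinian criterion
of Gulliksen \cite{Gu}. The proof of Moore, Piepmeyer, Spiroff and Walker
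\cite[Appendix A]{MPSW} adapts Gulliksen's argument with DG modules and
uses the same criterion. Both then need the Hilbert functions of graded
Artinian modules \cite{Ki}. The later treatments of Bergh, Jorgensen and
Thompson assume that $\ell(M\otimes_RN)<\infty$ \cite{BJT1}, or take a
chain condition as a hypothesis \cite{BJT2}.

We bypass the Artinian property and count the lengths directly. The
modules $\Tor^R_i(M,N)$ are the homology of a complex of polynomials.
For each monomial $\mu$, the leading coefficients of boundaries and of
cycles form modules $B_\mu\subseteq Z_\mu$, and these shrink when $\mu$
is multiplied by a variable. Since they may have infinite length, they
might a priori shrink forever. Our main observation is that, in the
lexicographic order, a leading coefficient of a boundary survives
multiplication by large variables. This traps $B_\mu$ and $Z_\mu$ in
finitely many intervals of finite length, and Dickson's lemma finishes
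the count. Apart from that lemma we use only the long exact homology
sequence, additivity of length, and partial fractions.

Section \ref{prelim} contains three known facts, with proofs. The
resolution built there goes back to Shamash \cite{Sh} and Eisenbud
\cite{Ei}, and we use the form given by Avramov and Buchweitz \cite{AB}.
Section \ref{leading} contains the new argument. Counting by leading
monomials is Macaulay's method \cite{Ma}, and our partition of the
monomials is of the kind associated with Janet and Pommaret. The
intermediate rings $Q/(f_1,\dots,f_j)$ also appear in \cite{Da}. Section
\ref{eta} deduces the theorem. Biadditivity is proved as in \cite{Da}.
The change of rings formula comes from the same lemma, with no
computation of the coefficients of the polynomials.

\section{Notation and preliminary lemmas}\label{prelim}

Throughout, $Q$ is a Noetherian local ring, $f_1,\dots,f_r$ is a regular
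sequence in $Q$, $Q_j=Q/(f_1,\dots,f_j)$ and $R=Q_r$. The $R$-modules
$M,N$ are finitely generated. All complexes are zero in negative degrees.

For a complex $W$, let $\beta_i(W)$ be the length of $H_i(W)$ if this is
finite, and $0$ otherwise. Put
$$s_n(W)=\sum_{i=0}^n(-1)^i\beta_i(W).$$
When $W$ computes $\Tor^R_*(M,N)$, we denote these numbers by
$\beta_i^R(M,N)$ and $s_n^R(M,N)$. The \emph{length complexity}
$\lcx_R(M,N)$ is the infimum of the integers $c\ge0$ with
$\beta_i^R(M,N)=O(i^{c-1})$. It is $0$ exactly when $\beta_i^R(M,N)=0$
for $i\gg0$.

\begin{lem}\label{euler}
Let $0\to U\to V\to W\to0$ be an exact sequence of complexes whose
homology has finite length in all large degrees. There is a constant
$\kappa$ such that
$$|s_n(U)-s_n(V)+s_n(W)-\kappa|\le\beta_n(U)\qquad\text{for } n\gg0.$$
If the homology has finite length in every degree, one can take $\kappa=0$.
\end{lem}

\begin{proof}
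Let $k_i$ be the length of the kernel of $H_i(U)\to H_i(V)$, so that
$k_{-1}=0$. In each degree $i$ where the three homology modules have
finite length, the long exact sequence gives
$\beta_i(U)-\beta_i(V)+\beta_i(W)=k_i+k_{i-1}$, and $k_i\le\beta_i(U)$.
The alternating sum of these equations telescopes.
\end{proof}

Let $y_1,\dots,y_r$ be variables of degree $2$. Dickson's lemma
\cite{Di} says that any set of monomials has only finitely many minimal
elements under divisibility.

\begin{lem}\label{count}
Let $\varphi$ be a function from the monomials in $m$ of the variables to
the nonnegative integers, such that $\varphi(\nu')\le\varphi(\nu)$
whenever $\nu$ divides $\nu'$. Then
$(1-t^2)^m\sum_\nu\varphi(\nu)t^{\deg\nu}\in\ZZ[t]$.
\end{lem}

\begin{proof}
The function $\varphi(1)-\varphi$ is the sum of the indicator functions
of the sets $\{\nu:\varphi(\nu)<k\}$ for $1\le k\le\varphi(1)$. By
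Dickson's lemma, each of these sets consists of the multiples of
finitely many monomials. The multiples of one monomial $\lambda$ have
generating series $t^{\deg\lambda}/(1-t^2)^m$. Now apply
inclusion--exclusion, using least common multiples.
\end{proof}

Let $K$ be the Koszul complex of $f_1,\dots,f_r$, that is, the exterior
$Q$-algebra on $\xi_1,\dots,\xi_r$ with $\partial\xi_k=f_k$. We build a
resolution $G$ of $M$ in the usual way, but out of copies of $K$. Start
with copies of $K$ whose generators have degree $0$ and map to
generators of $M$. This is a chain map because $f_kM=0$. Then, for
$n=0,1,\dots$, adjoin copies $Kv$ with $\deg v=n+1$ and
$$\partial(av)=(\partial a)v+(-1)^{\deg a}a\,\partial v\qquad(a\in K).$$
Here the elements $\partial v$ are chosen to generate the cycles of
degree $n$, or the kernel of $G_0\to M$ when $n=0$. The result is a
$Q$-free resolution of $M$. The $\xi_k$ act on it, anticommute, have
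square zero, and satisfy $\partial\xi_k+\xi_k\partial=f_k$.

On the polynomials $G[y_1,\dots,y_r]$, let $\partial$ and $\xi_k$ act on
coefficients. Let $x_k$ be the operator that divides a term by $y_k$ if
possible, and kills it otherwise. The $x_k$ commute with each other and
with $\partial,\xi_1,\dots,\xi_r$. Hence the map of degree $-1$
$$\delta=\partial+\sum_k\xi_kx_k\qquad\text{satisfies}\qquad
\delta^2=\sum_kf_kx_k .$$

\begin{prop}\label{resolution}
For $0\le j\le r$, the module $F^j=Q_j\otimes_QG[y_1,\dots,y_j]$ with the
differential $\delta$ is a $Q_j$-free resolution of $M$.
\end{prop}

\begin{proof}
The formula for $\delta^2$ shows that $F^j$ is a complex. It agrees with
$Q_j\otimes_QG$ in degrees $0$ and $1$, so $H_0(F^j)=M$. We prove
exactness in positive degrees by induction, starting from $F^0=G$.

On $E=Q_{j-1}\otimes_QG[y_1,\dots,y_j]$ we have $\delta^2=f_jx_j$, where
$f_j$ is injective and $x_j$ is surjective with kernel $F^{j-1}$. Lift a
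cycle of positive degree in $F^j=E/f_jE$ to $z\in E$. Then
$\delta z=f_jx_jw=\delta^2w$ for some $w\in E$. The element
$z'=z-\delta w$ is killed by $\delta$, hence by $f_jx_j$, hence by $x_j$.
So $z'$ is a cycle of $F^{j-1}$, and therefore a boundary. Thus
$z\in\delta E$.
\end{proof}

\section{Leading coefficients in $\Tor_*^R(M,N)$}\label{leading}

In this section we assume \eqref{hyp}. Put $X=G\otimes_QN$ and
$C^j=X[y_1,\dots,y_j]$, with differential $\delta$, and write $C=C^r$.
Proposition \ref{resolution} gives $H_i(C^j)=\Tor_i^{Q_j}(M,N)$. For
$1\le j\le r$ there is an exact sequence of complexes
\begin{equation}\label{ses}
0\longrightarrow C^{j-1}\longrightarrow C^j\xrightarrow{\ x_j\ }\Sigma^2C^j\longrightarrow0,
\end{equation}
where $(\Sigma^2C^j)_i=C^j_{i-2}$. So
$H_{i-1}(C^j)\to H_i(C^{j-1})\to H_i(C^j)$ is exact. By descending
induction on $j$, there is an integer $h\ge1$ such that
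\begin{equation}\label{finite}
\ell(H_i(C^j))<\infty\qquad\text{for all } i\ge 2h\text{ and all } j.
\end{equation}

\begin{prop}\label{rational}
The series $P(t)=\sum_i\beta_i^R(M,N)t^i$ satisfies
$(1-t^2)^rP(t)\in\ZZ[t]$.
\end{prop}

\begin{proof}
Order the monomials lexicographically, comparing first the exponents of
$y_r$, then those of $y_{r-1}$, and so on. For $a\in X_q$, let
$a\mu+\cdots$ stand for an element of $C$ of degree $q+\deg\mu$ whose
other terms involve only monomials smaller than $\mu$. Define submodules
of $X_q$ by
\begin{align*}
Z_{q,\mu}&=\{a\in X_q:\text{some } a\mu+\cdots\text{ is a cycle of } C\},\\
B_{q,\mu}&=\{a\in X_q:\text{some } a\mu+\cdots\text{ is a boundary of } C\}.
\end{align*}
Filtering $C_i$ by largest monomial gives a finite filtration of $H_i(C)$
whose factors are the modules $Z_{q,\mu}/B_{q,\mu}$ with $q+\deg\mu=i$.
Since $\delta(a\mu+\cdots)=(\partial a)\mu+\cdots$, we have
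$$\partial X_{q+1}\subseteq B_{q,\mu}\subseteq Z_{q,\mu}\subseteq\ker\partial .$$
So only the finitely many $q$ with $H_q(X)=\Tor^Q_q(M,N)\ne0$ contribute.
Fix such a $q$ and drop it from the notation.

The chain map $x_k$ sends $a\mu y_k+\cdots$ to $a\mu+\cdots$. Therefore
\begin{equation}\label{monotone}
Z_{\mu y_k}\subseteq Z_\mu\qquad\text{and}\qquad B_{\mu y_k}\subseteq B_\mu .
\end{equation}

Now let $\mu$ be a product of exactly $h$ variables (repetitions
allowed), the largest of which is $y_j$. Put
$$A=\{a\in X_q:\ \delta w=a\mu+\cdots\text{ for some } w\in C^j\}.$$
Every element $a\mu+\cdots$ lies in $C^j$, so $Z_\mu/A$ is a factor in
the corresponding filtration of $H_{q+2h}(C^j)$. It has finite length by
\eqref{finite}. We claim that
\begin{equation}\label{trap}
A\subseteq B_{\mu\nu}\subseteq Z_{\mu\nu}\subseteq Z_\mu
\qquad\text{for every monomial $\nu$ in } y_j,\dots,y_r .
\end{equation}

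Only the first inclusion needs proof. Suppose $\delta w=a\mu+\cdots$ with
$w\in C^j$, and let $\lambda$ be a monomial occurring in $w$. Then
$x_k(\lambda\nu)=x_k(\lambda)\nu$, unless $y_k$ divides $\nu$ but not
$\lambda$. In that case $k\ge j$, so $\lambda$ involves only
$y_1,\dots,y_{k-1}$. Hence $\lambda<y_k$ and
$x_k(\lambda\nu)=\lambda\nu/y_k<\nu$. Thus $\delta(w\nu)$ and
$(\delta w)\nu$ differ only in terms smaller than $\nu$. It follows that
$\delta(w\nu)=a\mu\nu+\cdots$, which proves the claim.

By \eqref{trap},
$$\ell(Z_{\mu\nu}/B_{\mu\nu})=\ell(Z_{\mu\nu}/A)-\ell(B_{\mu\nu}/A),$$
and all three lengths are finite. By \eqref{monotone}, Lemma \ref{count}
applies to both functions of $\nu$ on the right. So
$$(1-t^2)^r\sum_\nu\ell(Z_{\mu\nu}/B_{\mu\nu})\,t^{q+\deg(\mu\nu)}\in\ZZ[t].$$
Every monomial with at least $h$ factors has exactly one expression
$\mu\nu$ of this kind, in which $\mu$ is the product of its $h$ smallest
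factors. Adding the sums above over the finitely many pairs $(q,\mu)$
therefore gives $P(t)$, up to finitely many terms.
\end{proof}

\section{Growth of the lengths and the function $\eta^R(M,N)$}\label{eta}

We first recover \cite[Theorem 4.1]{Da}. The zero polynomial has degree $-1$.

\begin{thm}\label{growth}
Assume \eqref{hyp}, and let $P(t)=\sum_i\beta^R_i(M,N)t^i$.
\begin{enumerate}
\item There are integers $c,d\ge0$ and $p(t)\in\ZZ[t]$ such that, in
lowest terms,
$$P(t)=\frac{p(t)}{(1-t)^c(1+t)^d}.$$
\item There are polynomials $a,b$ over $\mathbb Q$, of degrees $c-1$ and
$d-1$, such that
$$\beta_i^R(M,N)=a(i)+(-1)^ib(i)\qquad\text{for } i\gg0.$$
If $c>0$, the leading coefficient of $a$ is positive.
\item $d\le c=\lcx_R(M,N)\le r$.
\end{enumerate}
\end{thm}

\begin{proof}
Proposition \ref{rational} gives (1) with $c,d\le r$, and partial
fractions give the formula in (2). Lengths are nonnegative, so the
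polynomials $a+b$ and $a-b$ are eventually nonnegative. Thus
$|b(i)|\le a(i)$ for $i\gg0$, which gives $d\le c$ and the sign of the
leading coefficient. The larger of the degrees of $a+b$ and $a-b$ is
then $c-1$, so $c=\lcx_R(M,N)$.
\end{proof}

When $P\ne0$, the normalization $p(\pm1)\ne0$ of \cite{Da} is obtained by
also removing any factors $1+t$ from $p$, which may make $d$ negative.

\begin{dfn}[{\cite[4.2]{Da}}]
Suppose that $\Tor_i^R(M,N)$ has finite length for $i\gg0$. For an
integer $e\ge\lcx_R(M,N)$, set
$$\eta_e^R(M,N)=\lim_{n\to\infty}\frac{s_n^R(M,N)}{n^e}.$$
\end{dfn}

The following is \cite[Theorem 4.3]{Da}.

\begin{thm}\label{main}
Assume \eqref{hyp}, and let $e\ge c=\lcx_R(M,N)$ be an integer.
\begin{enumerate}
\item The limit $\eta_e^R(M,N)$ exists and is rational. It is zero if $e>c$.
\item (Biadditivity) Let $0\to M_1\to M_2\to M_3\to0$ be an exact
sequence of finitely generated $R$-modules. Suppose, for each $k$, that
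$\Tor_i^R(M_k,N)$ has finite length for $i\gg0$ and that
$\lcx_R(M_k,N)\le e$. If $e\ge1$, or if $e=0$ and
$\ell(M_2\otimes_RN)<\infty$, then
$$\eta_e^R(M_2,N)=\eta_e^R(M_1,N)+\eta_e^R(M_3,N).$$
Here all three limits exist if two of them do, for instance if two of
the pairs satisfy \eqref{hyp}. The same holds in the second variable.
\item (Change of rings) Let $r\ge1$ and $R'=Q_{r-1}$. Then \eqref{hyp}
also holds over $R'$. Suppose that $\lcx_{R'}(M,N)\le e-1$. If $e\ge2$,
or if $e=1$ and $\ell(M\otimes_RN)<\infty$, then
$$\eta_e^R(M,N)=\frac1{2e}\,\eta_{e-1}^{R'}(M,N).$$
\end{enumerate}
\end{thm}

\begin{proof}
(1) Write $s_n=s_n^R(M,N)$. By Theorem \ref{growth},
$$\sum_ns_nt^n=\frac{P(-t)}{1-t}=\frac{p(-t)}{(1-t)^{d+1}(1+t)^c}.$$
So $s_n=u(n)+(-1)^nv(n)$ for $n\gg0$, where $u,v$ are polynomials over
$\mathbb Q$ with $\deg u\le d\le c$ and $\deg v<c$. Hence $s_n/n^e$ tends
to the coefficient of $n^e$ in $u$, which is zero if $e>c$.

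(2) Tensor the sequence with a free resolution of $N$. Lemma \ref{euler}
gives
$$s_n^R(M_1,N)-s_n^R(M_2,N)+s_n^R(M_3,N)=\kappa+O(n^{e-1}).$$
If $\ell(M_2\otimes_RN)<\infty$, then every $\Tor_i^R(M_k,N)$ is
supported at the maximal ideal, so we can take $\kappa=0$. In both cases
the right side is $o(n^e)$, as required. The symmetry of $\Tor$ gives
the statement in the second variable.

(3) The first assertion follows from \eqref{finite}, so
$\eta'=\eta^{R'}_{e-1}(M,N)$ exists by (1). Apply Lemma \ref{euler} to
\eqref{ses} with $j=r$. When $e=1$ all the homology has finite length, so
we can take $\kappa=0$. In both cases
$$s_n-s_{n-2}=s_n^{R'}(M,N)-\kappa+O(n^{e-2})=\eta'n^{e-1}+o(n^{e-1}).$$
Add these equations for $n,n-2,n-4,\dots$. Since
$\sum_{0\le k<n/2}(n-2k)^{e-1}\sim n^e/(2e)$, we obtain
$s_n=\eta'n^e/(2e)+o(n^e)$.
\end{proof}

\begin{rmk}
The assumptions that $Q$ is Noetherian and local, and that the modules
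are finitely generated, served one purpose only. They ensure that if a
tensor product has finite length, then so do all the corresponding
$\Tor$ modules. If one assumes the latter in the cases $e=0$ of (2) and
$e=1$ of (3), then Theorems \ref{growth} and \ref{main} hold, with the
same proofs, for any commutative ring $Q$ and any $R$-modules.
\end{rmk}

\begin{thebibliography}{MPSW}

\bibitem[AB]{AB} L.~L. Avramov and R.-O. Buchweitz, \emph{Homological
algebra modulo a regular sequence with special attention to codimension
two}, J. Algebra \textbf{230} (2000), 24--67.

\bibitem[AS]{AS} L.~L. Avramov and L.-C. Sun, \emph{Cohomology operators
defined by a deformation}, J. Algebra \textbf{204} (1998), 684--710.

\bibitem[BJT1]{BJT1} P.~A. Bergh, D.~A. Jorgensen and P. Thompson,
\emph{Dimension and depth inequalities over complete intersections},
arXiv:2301.01384.

\bibitem[BJT2]{BJT2} P.~A. Bergh, D.~A. Jorgensen and P. Thompson,
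\emph{Multiplicity in triangulated categories}, arXiv:2506.02437.

\bibitem[Da]{Da} H. Dao, \emph{Asymptotic behavior of Tor over complete
intersections and applications}, arXiv:0710.5818.

\bibitem[Di]{Di} L.~E. Dickson, \emph{Finiteness of the odd perfect and
primitive abundant numbers with $n$ distinct prime factors}, Amer. J.
Math. \textbf{35} (1913), 413--422.

\bibitem[Ei]{Ei} D. Eisenbud, \emph{Homological algebra on a complete
intersection, with an application to group representations}, Trans.
Amer. Math. Soc. \textbf{260} (1980), 35--64.

\bibitem[Gu]{Gu} T.~H. Gulliksen, \emph{A change of ring theorem with
applications to Poincar\'e series and intersection multiplicity}, Math.
Scand. \textbf{34} (1974), 167--183.

\bibitem[Ho]{Ho} M. Hochster, \emph{The dimension of an intersection in
an ambient hypersurface}, Lecture Notes in Math. \textbf{862}, Springer,
1981, 93--106.

\bibitem[Ki]{Ki} D. Kirby, \emph{Artinian modules and Hilbert
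polynomials}, Quart. J. Math. Oxford \textbf{24} (1973), 47--57.

\bibitem[Ma]{Ma} F.~S. Macaulay, \emph{Some properties of enumeration in
the theory of modular systems}, Proc. London Math. Soc. \textbf{26}
(1927), 531--555.

\bibitem[MPSW]{MPSW} W.~F. Moore, G. Piepmeyer, S. Spiroff and M.~E.
Walker, \emph{The vanishing of a higher codimension analogue of
Hochster's theta invariant}, arXiv:1110.2442.

\bibitem[Se]{Se} J.-P. Serre, \emph{Alg\`ebre locale. Multiplicit\'es},
Lecture Notes in Math. \textbf{11}, Springer, 1965.

\bibitem[Sh]{Sh} J. Shamash, \emph{The Poincar\'e series of a local
ring}, J. Algebra \textbf{12} (1969), 453--470.

\end{thebibliography}

\end{document}
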